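\documentclass[10pt]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[parfill]{parskip}
\usepackage[margin=1in]{geometry}

\newcommand{\lr}{\mathbf{L}(\mathbb R)}
\newcommand{\ulim}[2]{#1\text{-}\lim\limits_{#2<\omega}}
\newcommand{\zf}{\mathsf{ZF}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\dc}{\mathsf{DC}}
\newcommand{\ch}{\mathsf{CH}}
\newcommand{\inu}{\in^u}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\coll}{Coll}
\DeclareMathOperator{\cf}{cf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Blass's conjecture and idempotents]{A proof of Blass's conjecture on $\lr[p]$, \\ with an application to idempotent ultrafilters}
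\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the ultrafilters on $\omega$ that belong to $\lr[p]$, where $\lr$ is a Solovay model and $p$ is a generic selective ultrafilter: they are exactly those obtained from the principal ultrafilters by iterating $p$-limits. This proves a conjecture of Blass. Fern\'andez-Bret\'on, Navarro-Castillo and Soria-Rojas had shown that the conjecture implies the absence of idempotent ultrafilters from $\lr[p]$, so their conclusion is now unconditional. Our argument also applies to a model that requires no large cardinals. Consequently, if $\zf$ is consistent, then so is $\zf$ plus ``there is a nonprincipal ultrafilter on $\omega$, but no idempotent one'', which settles a question of Di Nasso and Tachtsis. When the collapsed cardinal is Mahlo, the classification holds for every selective ultrafilter of the L\'evy extension, and we show that over $\mathbf L$ a Mahlo cardinal is necessary for this.
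\end{abstract}

\maketitle

\section{Introduction}

This paper solves two problems about ultrafilters in the absence of the Axiom of Choice. The first, due to Blass~\cite[p.~251]{blass}, asks which ultrafilters on $\omega$ appear when a selective ultrafilter is adjoined to a Solovay model. The second, due to Di Nasso and Tachtsis~\cite[Question (5), p.~410]{dinasso-tachtsis} (see also~\cite[Question 4]{tachtsis}), asks whether $\zf$ proves that there is an idempotent ultrafilter on $\omega$ as soon as there is a nonprincipal one. Both solutions rest on a $\zfc$ theorem about selective ultrafilters.

We write $\beta\omega$ for the set of ultrafilters on $\omega$. Given $u\in\beta\omega$ and a sequence of ultrafilters $w_n$, their {\bf $u$-limit} is
\begin{equation*}
\ulim{u}{n}w_n=\{X\mid\{n<\omega\mid X\in w_n\}\in u\}.
\end{equation*}
The image of $w$ under a function $h$ is $h(w)=\{X\mid h^{-1}[X]\in w\}$. The sum of two ultrafilters is $v+w=\ulim{v}{n}(n+w)$, where $n+w$ is the image of $w$ under translation by $n$. An {\bf idempotent} is a nonprincipal $v$ with $v+v=v$. A nonprincipal ultrafilter $u$ is {\bf selective} if it contains a homogeneous set for each colouring $[\omega]^2\longrightarrow 2$. In $\zfc$ such an ultrafilter is a P-point, and it admits diagonal intersections~\cite{mathias}: given $A_s\in u$ for each finite $s\subseteq\omega$, there is an $A\in u$ such that $n\in A_s$ whenever $s\subseteq A$ is finite, $n\in A$, and $n$ is above all elements of $s$. Following~\cite{fns}, we let $\mathscr G^u$ be the smallest family that contains the principal ultrafilters and is closed under $u$-limits. By~\cite[Corollary 3.12]{fns}, it is also the smallest family containing $u$ and the principal ultrafilters that is closed under Rudin--Keisler images and Blass--Frol\'{\i}k sums.

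A {\bf Solovay model} is the $\lr$ of an extension by the L\'evy collapse $\coll(\omega,{<}\kappa)$ of an inaccessible cardinal $\kappa$. Forcing over it with $([\omega]^\omega,\subseteq^*)$ adds a selective ultrafilter $p$. The model $\lr[p]$ has been studied extensively~\cite{barren,diprisco-todorcevic,larson-zapletal}. It contains every element of $\mathscr G^p$, and Blass conjectured that it contains no other ultrafilters on $\omega$ (the conjecture is recorded in~\cite[Section 3.4]{fns}). The closest earlier classification that we know of is due to Todorcevic (see~\cite{raghavan-todorcevic}): every nonprincipal ultrafilter on $\omega$ that is Tukey reducible to a selective $p$ is isomorphic to a countable Fubini power of $p$. Fern\'andez-Bret\'on, Navarro-Castillo and Soria-Rojas~\cite{fns} proved that $\mathscr G^p$ has no idempotents when $p$ is selective. This gave them a negative answer to the question of Di Nasso and Tachtsis under two assumptions, namely Blass's conjecture and the consistency of an inaccessible cardinal. To our knowledge, neither assumption has been removed before.

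We remove both. Sections 2 and 3 contain the combinatorics, which associates a certain ideal with every ultrafilter outside $\mathscr G^u$. In Section 4 we force with this ideal and prove Blass's conjecture (Theorem~\ref{thm:main} and Corollary~\ref{cor:blass}). The proof also works over models of $\mathsf{AD}^+$, and over a symmetric collapse of $\aleph_\omega$. One point about the statement needs care. In~\cite{fns} the conjecture is phrased for a selective $p$, with the understanding that $p$ is generic over $\lr$. Genericity is automatic for selective ultrafilters of the L\'evy extension when $\kappa$ is Mahlo, but not in general~\cite{eisworth}, and Theorem~\ref{thm:nonmahlo} shows that the conclusion can fail for a nongeneric $p$. In Section 5 we answer the question of Di Nasso and Tachtsis, assuming only the consistency of $\zf$ (Corollary~\ref{cor:final}).

The idea of refuting the existence of an ultrafilter by modifying a generic subset of $\omega$ goes back to Feferman~\cite{feferman}. The poset that we use is Grigorieff's~\cite{grigorieff}. Playing several of its generics against one another is an idea from Shelah's model without P-points~\cite{wimmers}, and comparing several generic extensions inside a Solovay model is a basic method of Larson and Zapletal~\cite{larson-zapletal}. Sections 2 and 3 involve no forcing, and a reader who is willing to accept Lemma~\ref{lem:codes} and Theorem~\ref{thm:ideal} may go directly to Section 4.

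\section{Avoiding countably many ultrafilters}

In this section we work in $\zfc$. We fix a selective ultrafilter $u$ and pairwise disjoint sets $D_n\subseteq\omega$ ($n<\omega$), which we call {\bf blocks}. ``Almost all $n$'' means all $n$ in some element of $u$. The goal is to find a set that is large inside almost every block, yet belongs to none of countably many given ultrafilters.

\subsection{Fibred and loose ultrafilters}

\begin{definition}\hfill
\begin{enumerate}
\item An ultrafilter $w$ is {\bf fibred} if $w=\ulim{u}{n}w_n$ for some ultrafilters $w_n$ such that $D_n\in w_n$ for almost all $n$. It is {\bf loose} if it is not fibred and no block belongs to it.
\item If $\mathcal P=\langle\mathcal P_n\mid n<\omega\rangle$ with $\mathcal P_n\subseteq\wp(D_n)$, and $Y\subseteq\omega$, we write $Y\inu\mathcal P$ when $Y\cap D_n\in\mathcal P_n$ for almost all $n$.
\item Such a sequence $\mathcal P$ is {\bf $k$-unavoidable} if each $\mathcal P_n$ is closed upwards in $\wp(D_n)$ and, for almost all $n$, whenever $D_n=Y_1\cup\cdots\cup Y_k$, some $Y_i$ belongs to $\mathcal P_n$.
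\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:glue}
Let $w$ be an ultrafilter, and let $\mathcal W_n\subseteq\wp(D_n)$ be such that $Y\in w\iff Y\inu\mathcal W$ for all $Y\subseteq\omega$. Then $w$ is fibred.
\end{lemma}

\begin{proof}
It is enough to show that almost every $\mathcal W_n$ is an ultrafilter on $D_n$, that is, that its characteristic function respects complements and binary intersections. Otherwise the same one of these two requirements fails for almost all $n$, with witnesses $Y_n,Z_n\subseteq D_n$. Since the blocks are disjoint, $\bigcup_nY_n$ and $\bigcup_nZ_n$ then witness that the requirement fails for $w$.
\end{proof}

\begin{lemma}\label{lem:diagonal}
Let $w^i$ $(i<\omega)$ be ultrafilters to which no block belongs, and let each $\mathcal P_n$ be closed upwards in $\wp(D_n)$. Suppose that $E_0\supseteq E_1\supseteq\cdots$ satisfy $E_i\inu\mathcal P$ and $E_{i+1}\notin w^i$ for all $i$. Then some $E\inu\mathcal P$ belongs to none of the $w^i$.
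\end{lemma}

\begin{proof}
Let $A_i=\{n\mid E_i\cap D_n\in\mathcal P_n\}\in u$, and take $A\in u$ with $A\subseteq A_0$ and $A\subseteq^*A_i$ for all $i$. For $n\in A$ let $i(n)$ be the largest $i\leq n$ with $n\in A_i$, and put $E=\bigcup_{n\in A}(E_{i(n)}\cap D_n)$. Clearly $E\inu\mathcal P$. Since $i(n)$ tends to infinity, $E$ is covered by $E_{i+1}$ and finitely many blocks, so $E\notin w^i$.
\end{proof}

\subsection{Discrete families}

The first case that we treat is that of ultrafilters living on disjoint sets.

\begin{lemma}\label{lem:discrete}
Let $w^i$ $(i<I)$ be loose ultrafilters, where $I\leq\omega$, and suppose that there are pairwise disjoint sets $Y^i\in w^i$. If $\mathcal P$ is $2$-unavoidable, then some $E\inu\mathcal P$ belongs to none of the $w^i$.
\end{lemma}

\begin{proof}
A {\em complementary pair} in a set $Y$ is a set of the form $\{Z,Y\setminus Z\}$ with $Z\subseteq Y$. Call $\Sigma\subseteq\wp(Y)$ {\em big} if it includes some complementary pair or meets every complementary pair. Big families are nonempty, and they have the following two properties.
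\begin{enumerate}
\item[(a)] If $\Sigma,\Sigma'\subseteq\wp(Y)$, and for every $Z\subseteq Y$ either $Z\in\Sigma$ or $Y\setminus Z\in\Sigma'$, then one of $\Sigma,\Sigma'$ is big.
\item[(b)] If $i<I$ and $\Sigma_n\subseteq\wp(Y^i\cap D_n)$ is big for almost all $n$, then there is a $Z\subseteq Y^i$ with $Z\inu\Sigma$ and $Z\notin w^i$.
\end{enumerate}
For (a), if $\Sigma$ is not big then it misses some complementary pair, and $\Sigma'$ includes that pair. For (b), suppose first that almost every $\Sigma_n$ includes a complementary pair. Taking unions gives two disjoint subsets of $Y^i$ that are both $\inu\Sigma$, and one of them is not in $w^i$. In the remaining case, almost every $\Sigma_n$ meets all complementary pairs, so for each $Z\subseteq\omega$ either $Y^i\cap Z\inu\Sigma$ or $Y^i\setminus Z\inu\Sigma$. If (b) failed, we would get $Z\in w^i\iff Y^i\cap Z\inu\Sigma$ for all $Z$, and $w^i$ would be fibred by Lemma~\ref{lem:glue}.

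Put $Y^i=\varnothing$ for $I\leq i<\omega$. Fix an $n$ for which $\mathcal P_n$ has the covering property in the definition of $2$-unavoidable. For $j\leq n$ and a tuple $\tau=(Z_0,\ldots,Z_{j-1})$ with $Z_i\subseteq Y^i\cap D_n$, let
\begin{equation*}
E(\tau)=D_n\setminus\bigcup_{i<j}(Y^i\setminus Z_i),
\end{equation*}
and let $\bar\tau$ be the tuple of complements $(Y^i\cap D_n)\setminus Z_i$. We define the {\em $n$-good} tuples by downward recursion on their length. A tuple $\tau$ of length $n$ is $n$-good if $E(\tau)\in\mathcal P_n$. A tuple $\tau$ of length $j<n$ is $n$-good if the family of all $Z\subseteq Y^j\cap D_n$ such that $\tau^\frown Z$ is $n$-good is big.

For every $\tau$, one of $\tau,\bar\tau$ is $n$-good. For length $n$ this holds because $E(\tau)\cup E(\bar\tau)=D_n$, and (a) carries it down to shorter tuples. In particular the empty tuple is $n$-good. Also, every $n$-good $\tau$ extends to an $n$-good tuple of length $n$, so $E(\tau)\in\mathcal P_n$ by upward closure.

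Now use (b) to choose recursively sets $Z_j\subseteq Y^j$, with $Z_j\notin w^j$ when $j<I$, such that $(Z_0\cap D_n,\ldots,Z_j\cap D_n)$ is $n$-good for almost all $n$. The sets $E_j=\omega\setminus\bigcup_{i<j}(Y^i\setminus Z_i)$ decrease and satisfy $E_j\inu\mathcal P$. For $j<I$ we have $E_{j+1}\cap Y^j=Z_j$, so $E_{j+1}\notin w^j$. If $I$ is finite take $E=E_I$, and otherwise apply Lemma~\ref{lem:diagonal}.
\end{proof}

\subsection{Finite blocks}

In this subsection all blocks are finite, and no discreteness is assumed. Let $r\geq2$. For a sequence $\mathcal A$ of sets $\mathcal A_n\subseteq\mathbb Z_r^{D_n}$, let $\mu(\mathcal A)$ be the limit along $u$ of the densities $|\mathcal A_n|/r^{|D_n|}$. For $c:\omega\longrightarrow\mathbb Z_r$, we write $c\inu\mathcal A$ if $c\upharpoonright D_n\in\mathcal A_n$ for almost all $n$. Boolean operations and translations act on these sequences termwise, and $\mu$ is finitely additive and translation invariant. The next lemma is in the spirit of Steinhaus's theorem on sets of positive measure.

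\begin{lemma}\label{lem:density}
If $w$ is not fibred and $\mu(\mathcal A)>0$, then there is a $c\inu\mathcal A$ with $c^{-1}[\{0\}]\in w$.
\end{lemma}

\begin{proof}
Call a sequence $\mathcal A$ {\em bad} if there is no such $c$. A union of two bad sequences is bad. Suppose that $\delta=\sup\{\mu(\mathcal A)\mid\mathcal A\text{ is bad}\}$ is positive, and fix a bad $\mathcal A$ with $\varepsilon=\delta-\mu(\mathcal A)<\delta/r$. For $Y\subseteq\omega$ with characteristic function $\chi_Y$, put
\begin{equation*}
\mathcal A^Y=\bigcap_{l\in\mathbb Z_r}(\mathcal A+l\chi_Y).
\end{equation*}
If $Y\notin w$, then each $\mathcal A+l\chi_Y$ is bad, and so is its union with $\mathcal A$. Hence $\mu(\mathcal A\setminus(\mathcal A+l\chi_Y))\leq\varepsilon$, which gives $\mu(\mathcal A^Y)\geq\delta-r\varepsilon>0$. In particular $\mathcal A^Y_n\neq\varnothing$ for almost all $n$.

If $Y\in w$, then $\mathcal A^Y_n=\varnothing$ for almost all $n$. Indeed, otherwise there is a $c\inu\mathcal A^Y$. Taking $l$ with $c^{-1}[\{l\}]\in w$, we find that $c-l\chi_Y\inu\mathcal A$ vanishes on $Y\cap c^{-1}[\{l\}]\in w$, although $\mathcal A$ is bad.

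The set $\mathcal A^Y_n$ depends only on $Y\cap D_n$. So Lemma~\ref{lem:glue}, applied to $\mathcal W_n=\{Y\subseteq D_n\mid\mathcal A_n^Y=\varnothing\}$, shows that $w$ is fibred, a contradiction.
\end{proof}

\begin{lemma}\label{lem:finite}
Suppose that all blocks are finite, and let $w^i$ $(i<\omega)$ be loose ultrafilters, not necessarily distinct. If $\mathcal P$ is $2$-unavoidable, then some $E\inu\mathcal P$ belongs to none of the $w^i$.
\end{lemma}

\begin{proof}
Let $\theta_j=(j+1)/(j+2)$ and $r_j=(j+2)^2$, so that $\theta_j=(1-1/r_j)\theta_{j+1}$. For $Y\subseteq\omega$, let $\alpha_n^j(Y)$ be the probability that a random subset of $Y\cap D_n$ belongs to $\mathcal P_n$, when each point is kept independently with probability $\theta_j$. By the choice of $r_j$, the number $\alpha_n^j(Y)$ is the average of $\alpha_n^{j+1}(Y\setminus c^{-1}[\{0\}])$ over all $c\in\mathbb Z_{r_j}^{D_n}$.

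We build $E_0\supseteq E_1\supseteq\cdots$ such that $E_{j+1}\notin w^j$ and the limit $\delta_j$ of $\alpha_n^j(E_j)$ along $u$ is positive. Let $E_0=\omega$. For almost all $n$, the family $\mathcal P_n$ contains each subset of $D_n$ or its complement, so $\delta_0\geq1/2$. Given $E_j$, let
\begin{equation*}
\mathcal A_n=\left\{c\in\mathbb Z_{r_j}^{D_n}\ \middle|\ \alpha_n^{j+1}(E_j\setminus c^{-1}[\{0\}])\geq\delta_j/2\right\}.
\end{equation*}
The averaging identity gives $\mu(\mathcal A)\geq\delta_j/2$. By Lemma~\ref{lem:density} there is a $c\inu\mathcal A$ with $c^{-1}[\{0\}]\in w^j$, and we put $E_{j+1}=E_j\setminus c^{-1}[\{0\}]$. Then $E_{j+1}\notin w^j$ and $\delta_{j+1}\geq\delta_j/2$.

Since $\delta_j>0$ and the $\mathcal P_n$ are closed upwards, $E_j\inu\mathcal P$ for all $j$. Lemma~\ref{lem:diagonal} finishes the proof.
\end{proof}

\subsection{The general case}

We return to arbitrary blocks. A countable set of loose ultrafilters splits into two parts, one for each of the cases above.

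\begin{theorem}\label{thm:avoid}
Let $S$ be a countable set of loose ultrafilters. If $\mathcal P$ is $4$-unavoidable, then some $E\inu\mathcal P$ belongs to no element of $S$.
\end{theorem}

\begin{proof}
Choose sets $Z_j$ ($j<\omega$) such that for all distinct $w,w'\in S$ some $Z_j$ lies in $w\setminus w'$. Let $\Pi_n$ be the finite partition of $D_n$ into the nonempty cells determined by $Z_0,\ldots,Z_{n-1}$. Let $h$ send each point of $D_n$ to its cell in $\Pi_n$, and each point outside the blocks to its singleton. We regard the $\Pi_n$ as finite blocks in the countable set $h[\omega]$. Let $S_0$ be the set of those $w\in S$ such that $h(w)$ is fibred with respect to these blocks. For $w\in S\setminus S_0$, the ultrafilter $h(w)$ is loose.

Ultrafilters on finite sets are principal. So for each $w\in S_0$ there are cells $C_n^w\in\Pi_n$, defined for almost all $n$, such that $\bigcup_{n\in A}C_n^w\in w$ for every $A\in u$. If $w,w'\in S_0$ and $Z_j\in w\setminus w'$, then for almost all $n$ the cell $C_n^w$ is included in $Z_j$ and the cell $C_n^{w'}$ is disjoint from it. Enumerate $S_0$ without repetitions as $w^0,w^1,\ldots$, and let $Y^i$ be the union of those cells $C_n^{w^i}$ that differ from $C_n^{w^j}$ for all $j<i$. Then $Y^i\in w^i$, and the $Y^i$ are pairwise disjoint.

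Let $\mathcal P'_n$ consist of the sets $Y\subseteq D_n$ such that, whenever $Y=Y_1\cup Y_2$, one of $Y_1,Y_2$ lies in $\mathcal P_n$. As $\mathcal P$ is $4$-unavoidable, $\mathcal P'$ is $2$-unavoidable. Apply Lemma~\ref{lem:finite} in $h[\omega]$ to the ultrafilters $h(w)$ with $w\in S\setminus S_0$, and to the families $\{F\subseteq\Pi_n\mid\bigcup F\in\mathcal P'_n\}$. Taking the preimage under $h$ of the resulting set, we obtain an $E'\inu\mathcal P'$ that belongs to no element of $S\setminus S_0$. (If $S=S_0$, take $E'=\omega$.)

The families $\mathcal P''_n=\{Y\subseteq D_n\mid Y\cap E'\in\mathcal P_n\}$ now form a $2$-unavoidable sequence. By Lemma~\ref{lem:discrete}, some $E''\inu\mathcal P''$ belongs to no element of $S_0$. The set $E=E'\cap E''$ is as required.
\end{proof}

\section{Ultrafilters that are not built from a selective}

We first describe the elements of $\mathscr G^u$ by means of reals. We then use Theorem~\ref{thm:avoid} to extract an ideal from any ultrafilter that has no such description.

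\subsection{Codes}

A {\bf front} is a family $B$ of finite subsets of $\omega$ such that each infinite subset of $\omega$ has exactly one initial segment in $B$. We allow $B=\{\varnothing\}$. The initial segments of the elements of $B$ form a well-founded tree $T_B$. If $s\in T_B\setminus B$, then $s\cup\{n\}\in T_B$ for all $n$ above $s$.

\begin{definition}
A {\bf code} is a function $f:B\longrightarrow\omega$ whose domain is a front. For infinite $A\subseteq\omega$ we write $f[A]=\{f(s)\mid s\in B,\ s\subseteq A\}$. Given a nonprincipal ultrafilter $u$, we define $u_s^f$ for $s\in T_B$ by recursion. If $s\in B$, it is the principal ultrafilter at $f(s)$, and otherwise $u_s^f=\ulim{u}{n}u^f_{s\cup\{n\}}$. We put $u^f=u^f_\varnothing$.
\end{definition}

This definition makes sense in $\zf$. A code is essentially a real, and being a code is a $\Pi^1_1$ property, hence absolute. The following facts are standard.

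\begin{lemma}\label{lem:codes}
Let $u$ be a nonprincipal ultrafilter and let $f$ be a code.
\begin{enumerate}
\item $(\zf)$ We have $u^f\in\mathscr G^u$, and $f[A]\in u^f$ for all $A\in u$.
\item $(\zfc)$ Every element of $\mathscr G^u$ has the form $u^g$ for a code $g$.
\item $(\zfc)$ If $u$ is selective, then the sets $f[A]$ with $A\in u$ form a base for $u^f$.
\item $(\zf)$ For $X\subseteq\omega$, every infinite set $A_0$ has an infinite subset $A$ with $f[A]\subseteq X$ or $f[A]\cap X=\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), induction on $T_B$ shows that $u_s^f\in\mathscr G^u$, and that $f[A]\in u_s^f$ when $s\subseteq A$. For (2), principal ultrafilters have codes with domain $\{\varnothing\}$. Given codes $f_n$, define $g(\{n\}\cup s)=f_n(s)$ for those $s\in\dom(f_n)$ that lie above $n$. Then $g$ is a code and $u^g=\ulim{u}{n}u^{f_n}$.

For (3), let $X\in u^f$. Put $A_s=\{n\mid X\in u^f_{s\cup\{n\}}\}$ if $s\in T_B\setminus B$ and $X\in u_s^f$, and $A_s=\omega$ otherwise. If $A\in u$ is a diagonal intersection of these sets, then $X\in u_s^f$ for all $s\in T_B$ with $s\subseteq A$, so $f[A]\subseteq X$. For (4), the model $\mathbf L[f,X,A_0]$ satisfies $\zfc+\ch$, so it has a selective ultrafilter containing $A_0$. Apply (3) there.
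\end{proof}

\subsection{An ideal associated with an ultrafilter outside $\mathscr G^u$}

For the rest of this section we work in $\zfc$, with $u$ selective. A {\bf decomposition} of an ultrafilter $w$ is a sequence of ultrafilters $w_n$ with $u$-limit $w$, for which there are pairwise disjoint sets $D_n$ such that $D_n\in w_n$ for almost all $n$. The next lemma belongs to the classical theory of sums of ultrafilters started in~\cite{frolik}, and it also follows from~\cite[Theorem 3.6]{fns}.

\begin{lemma}\label{lem:unique}
If $\langle w_n\mid n<\omega\rangle$ and $\langle w'_n\mid n<\omega\rangle$ are decompositions of $w$, then $w_n=w_n'$ for almost all $n$.
\end{lemma}

\begin{proof}
Let $D_n$ and $D_n'$ be the corresponding disjoint sets. Let $\pi,\pi':\omega\longrightarrow\omega$ take the value $n$ on $D_n$ and on $D_n'$, respectively, so that $\pi(w)=\pi'(w)=u$. By symmetry, we may assume that $\pi'\leq\pi$ on a set in $w$. Then, for almost all $n$, the ultrafilter $\pi'(w_n)$ is principal, say at $g(n)$. Now $g(u)=\pi'(w)=u$, and this implies that $g(n)=n$ for almost all $n$~\cite[Theorem 3.35]{hindman-strauss}. Thus $P_n=(\pi')^{-1}[\{n\}]$ belongs to both $w_n$ and $w'_n$ for almost all $n$. If $w_n\neq w_n'$ for almost all $n$, choose $Y_n\subseteq P_n$ in $w_n\setminus w_n'$. The set $\bigcup_nY_n$ then belongs to one of the two limits and not to the other, which is impossible.
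\end{proof}

\begin{definition}
Let $\mathcal I$ be an ideal on $\omega$. A sequence $\mathcal H=\langle\mathcal H_n\mid n<\omega\rangle$ of subsets of $\mathcal I$ is {\bf $\mathcal I$-dense} if, for each $D\in\mathcal I$ and almost all $n$, some element of $\mathcal H_n$ is disjoint from $D$.
\end{definition}

\begin{theorem}\label{thm:ideal}
Let $u$ be selective and let $v\in\beta\omega\setminus\mathscr G^u$. There is an ideal $\mathcal I$, containing all finite sets and disjoint from $v$, with the following property. Whenever $\mathcal H^0,\ldots,\mathcal H^4$ are $\mathcal I$-dense, for almost all $n$ there are sets $H_i\in\mathcal H^i_n$ such that $H_0\cap\cdots\cap H_4=\varnothing$.
\end{theorem}

\begin{proof}
If $w\notin\mathscr G^u$ has a decomposition, then almost all of its terms lie outside $\mathscr G^u$. Starting with $v$ and closing off in $\omega$ steps, we obtain a countable set $S\subseteq\beta\omega\setminus\mathscr G^u$ with $v\in S$ and the following property: each $w\in S$ that has a decomposition has one with almost all terms in $S$. By Lemma~\ref{lem:unique}, the same is then true of {\em every} decomposition of $w$. Let
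\begin{equation*}
\mathcal I=\{D\subseteq\omega\mid(\forall w\in S)(D\notin w)\}.
\end{equation*}
This ideal is disjoint from $v$, and it contains the finite sets because the elements of $S$ are nonprincipal.

Let $\mathcal H^0,\ldots,\mathcal H^4$ be $\mathcal I$-dense. We first find pairwise disjoint sets $D_n\in\mathcal I$ with $D_n\in\mathcal H^0_n$ for almost all $n$. Define $K_s\in\mathcal I$ for finite $s$ by recursion, starting with $K_\varnothing=\varnothing$. Let $A_s\in u$ be the set of those $n$ above $s$ for which some element of $\mathcal H_n^0$ is disjoint from $K_t$ for all initial segments $t$ of $s$, including $s$ itself. For $n\in A_s$ let $K_{s\cup\{n\}}$ be such an element, and for the other $n$ above $s$ let it be empty. Take a diagonal intersection $A\in u$ of the $A_s$. Put $D_n=K_{A\cap(n+1)}$ for $n\in A$, and $D_n=\varnothing$ otherwise.

With respect to these blocks, every $w\in S$ is loose. Indeed, no block belongs to $w$. If $w$ were fibred, it would have a decomposition with $D_n\in w_n$ for almost all $n$. But almost all of these $w_n$ belong to $S$, whereas $D_n\in\mathcal I$.

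Let $\mathcal P_n$ be the family of all $Y\subseteq D_n$ such that, for some $i\in\{1,2,3,4\}$, the set $Y$ meets every element of $\mathcal H_n^i$. Suppose that $\mathcal P$ is $4$-unavoidable. Then Theorem~\ref{thm:avoid} gives an $E\in\mathcal I$ with $E\inu\mathcal P$. So there is a single $i$ such that, for almost all $n$, the set $E$ meets every element of $\mathcal H^i_n$. This contradicts the $\mathcal I$-density of $\mathcal H^i$.

Therefore, for almost all $n$ we can write $D_n=Y_1\cup\cdots\cup Y_4$ with no $Y_i$ in $\mathcal P_n$. For such an $n\in A$, let $H_0=D_n$, and for $1\leq i\leq4$ choose $H_i\in\mathcal H_n^i$ disjoint from $Y_i$. These five sets have empty intersection.
\end{proof}

\section{Blass's conjecture}

In this section the universe is only assumed to satisfy $\zf$, unless we say otherwise. The symbol $\omega_1$ always refers to the universe, and ``set of reals'' includes sets of finite tuples of reals.

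\subsection{Tame sets of reals}

Let $M$ be an inner model of $\zfc$ in which $\omega_1$ is a strong limit cardinal. A poset in $M$ is {\bf small} if its cardinality in $M$ is less than $\omega_1$. It then has only countably many subsets in $M$, so each of its conditions belongs to an $M$-generic filter of the universe. We call the resulting models {\bf small extensions} of $M$. In a small extension $\omega_1$ is still a strong limit cardinal, and a small extension of a small extension is small.

\begin{definition}
A set of reals $R$ is {\bf local over $M$} if a single formula, with parameters in $M$, defines $R\cap N$ in every small extension $N$ of $M$. We call $R$ {\bf tame} if every real belongs to some $M$ as above over which $R$ is local.
\end{definition}

Tameness is a familiar feature of the models that interest us.

\begin{proposition}\label{prop:tame}\hfill
\begin{enumerate}
\item Let $\kappa$ be inaccessible in $\mathbf V\vDash\zfc$, and let $G\subseteq\coll(\omega,{<}\kappa)$ be generic. In $\mathbf V[G]$, every set of reals that belongs to $\lr$ is tame.
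\item Let $\kappa=\aleph_\omega^{\mathbf L}$, let $G\subseteq\coll(\omega,{<}\kappa)$ be $\mathbf L$-generic, and let $\mathbb R^*=\bigcup_{\gamma<\kappa}(\mathbb R\cap\mathbf L[G\upharpoonright\gamma])$. In $\mathbf L(\mathbb R^*)$, every set of reals is tame.
\item Under $\mathsf{AD}^+$, every set of reals is tame.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (1) and (2) follow from Solovay's analysis of the collapse~\cite{solovay}, which Truss~\cite{truss} carried out for singular cardinals. In both cases write $\mathbf V$ for the ground model, and $\mathbb R^*$ for the set of reals added by bounded parts of $G$. Then $\mathbb R^*$ is the set of reals of $\mathbf L(\mathbb R^*)$, and $\kappa$ is its $\omega_1$. In case (1), the same is true of $\mathbf V[G]$.

A set of reals $R\in\mathbf L(\mathbb R^*)$ is definable there from ordinals and a real. This real, together with any other given one, belongs to some $M=\mathbf V[G\upharpoonright\gamma]$ with $\gamma<\kappa$, and $\kappa$ is a strong limit in $M$. Let $N$ be a small extension of $M$. Its generic filter is coded by a real, so $N\subseteq\mathbf V[G\upharpoonright\delta]$ for some $\delta<\kappa$. By the factor lemma for the collapse, $\mathbf V[G]$ is a $\coll(\omega,{<}\kappa)$-extension of $N$ that gives rise to the same $\mathbb R^*$. By homogeneity, a real $x\in N$ belongs to $R$ if and only if, in $N$, the collapse forces that $x$ satisfies the definition of $R$ in $\mathbf L(\mathbb R^*)$. Hence $R$ is local over $M$.

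For (3), recall~\cite{larson} that under $\mathsf{AD}^+$ there is no injection of $\omega_1$ into $\mathbb R$, and every set of reals $R$ is $\infty$-Borel. That is, there are a set of ordinals $Z$ and a formula $\psi$ such that $x\in R\iff\mathbf L[Z,x]\vDash\psi(Z,x)$. For any real $r$, the model $M=\mathbf L[Z,r]$ is as required.
\end{proof}

For a selective ultrafilter $u$, let $\mathbb M_u$ be Mathias forcing relative to $u$. We use two theorems of Mathias~\cite{mathias}. Each sentence of the forcing language is decided by a condition of the form $(\varnothing,A)$, and each infinite subset of a generic real is generic. A set $\mathcal E\subseteq[\omega]^\omega$ is {\bf dense} if every infinite set has a subset in $\mathcal E$.

\begin{lemma}\label{lem:mathias}
Let $\mathcal E\subseteq[\omega]^\omega$ be local over $M$.
\begin{enumerate}
\item Suppose that $u$ is a selective ultrafilter of $M$ and $a$ is $\mathbb M_u$-generic over $M$. Then $a$ has a cofinite subset $a'$ such that $[a']^\omega\subseteq\mathcal E$ or $[a']^\omega\cap\mathcal E=\varnothing$. If $\mathcal E$ is dense, the first alternative holds.
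\item If $\mathcal E$ is dense and $b\in M$ is an infinite subset of $\omega$, then some small extension of $M$ contains a subset of $b$ that belongs to $\mathcal E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $A\in u$ such that $(\varnothing,A)$ decides whether the generic real satisfies the local definition of $\mathcal E$, and let $a'=a\cap A$. Each infinite subset of $a'$ is generic below $(\varnothing,A)$ and generates a small extension. So either all of these subsets belong to $\mathcal E$, or none does. For (2), pass to a small extension satisfying $\ch$, choose there a selective ultrafilter containing $b$, and apply (1).
\end{proof}

\subsection{Five generic sets}

We consider relations $R\subseteq[\omega]^\omega\times\wp(\omega)$ with the following properties. They hold for the relation ``$A$ forces $X\in\dot v$'' whenever $\dot v$ is a $([\omega]^\omega,\subseteq^*)$-name for an ultrafilter.
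\begin{enumerate}
\item[(R1)] If $R(A,X)$ holds and $A'\subseteq^*A$ is infinite, then $R(A',X)$ holds.
\item[(R2)] For each $A$, the family $\{X\mid R(A,X)\}$ is a proper filter.
\item[(R3)] For each $X$, the set $\mathcal E_X=\{A\mid R(A,X)\text{ or }R(A,\omega\setminus X)\}$ is dense.
\end{enumerate}
If $R$ is local over $N$ and $X\in N$, then $\mathcal E_X$ is local over $N$ as well.

\begin{proposition}\label{prop:five}
Let $R$ satisfy {\rm(R1)--(R3)} and be local over $N$, and let $u$ be a selective ultrafilter of $N$. Suppose that
\begin{equation*}
v=\{X\in\wp(\omega)\cap N\mid(\exists A\in u)\,R(A,X)\}
\end{equation*}
is an ultrafilter of $N$. Then $N\vDash v\in\mathscr G^u$.
\end{proposition}

\begin{proof}
Suppose not, and let $\mathcal I$ be the ideal obtained by applying Theorem~\ref{thm:ideal} in $N$. Let $\mathbb Q\in N$ be the poset of all functions $q:D\longrightarrow2$ with $D\in\mathcal I$, ordered by reverse inclusion. Take an $N$-generic filter on $\mathbb Q$, and let $X$ be the set on which its union takes the value $1$. Some small extension of $N[X]$ makes $u$ countable, and so contains an infinite set $b$ that is almost included in every element of $u$. By Lemma~\ref{lem:mathias}(2), a further small extension contains a set $a\subseteq b$ with $a\in\mathcal E_X$. Interchanging $0$ and $1$ is an automorphism of $\mathbb Q$, so we may assume that $R(a,X)$ holds.

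Hence in $N$ there are a small iteration $\mathbb P=\mathbb Q*\dot{\mathbb S}$, a name $\dot a$, and a condition $t^*\in\mathbb P$ that forces the following: $\dot a$ is infinite, it is almost included in every element of $u$, and $(\dot a,\dot X)$ satisfies the local definition of $R$. For $t\in\mathbb P$ we denote its first coordinate by $q_t$. To {\em pad} $t$ to a set $D\in\mathcal I$ is to extend $q_t$ by giving it the value $0$ on $D\setminus\dom(q_t)$. Let $D^*=\dom(q_{t^*})$.

Call a tuple $(t_0,\ldots,t_4)$ of conditions below $t^*$ {\em coupled} if the $q_{t_i}$ have a common domain $D$, and at each point of $D\setminus D^*$ at least one of them takes the value $0$. Given such a tuple and a condition $s\leq t_i$, put
\begin{equation*}
H(s)=\{m\in\dom(q_s)\setminus D\mid q_s(m)=1\}\in\mathcal I.
\end{equation*}
If $s_i\leq t_i$ for all $i<5$ and $\bigcap_iH(s_i)=\varnothing$, then padding the $s_i$ to $\bigcup_i\dom(q_{s_i})$ produces a coupled tuple. We use this observation in two ways.
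\begin{enumerate}
\item[(a)] Given $i<5$ and a dense open subset of $\mathbb P$ in $N$, every coupled tuple has a coupled extension whose $i$-th entry lies in that set. Choose $s_i\leq t_i$ in the set, and let $s_j=t_j$ for $j\neq i$.
\item[(b)] Given $k<\omega$, every coupled tuple has a coupled extension all of whose entries force $n\in\dot a$, for one and the same $n>k$.
\end{enumerate}
To prove (b), work in $N$ and let $\mathcal H_n^i=\{H(s)\mid s\leq t_i\text{ and }s\Vdash n\in\dot a\}$. We check that $\mathcal H^i$ is $\mathcal I$-dense. Given $E\in\mathcal I$, let $t'$ be the result of padding $t_i$ to $E$, and let $C$ be the set of all $n$ such that some $s\leq t'$ forces $n\in\dot a$. The condition $t'$ forces $\dot a\subseteq C$, so $\omega\setminus C\notin u$ and hence $C\in u$. Moreover, $H(s)\cap E=\varnothing$ for every $s\leq t'$. This proves density. By the choice of $\mathcal I$, there are an $n>k$ and conditions $s_i\leq t_i$ forcing $n\in\dot a$ such that $\bigcap_iH(s_i)=\varnothing$, and (b) follows.

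In the universe, $\mathbb P$ is countable and so is $\wp(\mathbb P)\cap N$. Starting from $(t^*,\ldots,t^*)$ and alternating between (a) and (b), we build a decreasing sequence of coupled tuples whose five coordinates generate $N$-generic filters. Let $a_i$ and $X_i$ be the corresponding values of $\dot a$ and $\dot X$. Locality gives $R(a_i,X_i)$ for each $i<5$. By (b), the set $a^*=\bigcap_ia_i$ is infinite. Since all the tuples are coupled, $\bigcap_iX_i\subseteq D^*$. So $R(a^*,D^*)$ holds by (R1) and (R2).

On the other hand, $D^*\in\mathcal I$, so $\omega\setminus D^*\in v$ and $R(A,\omega\setminus D^*)$ holds for some $A\in u$. Since $a^*\subseteq^*A$, we get $R(a^*,\omega\setminus D^*)$, contradicting (R2).
\end{proof}

\subsection{The classification}

Proposition~\ref{prop:five} only concerns the subsets of $\omega$ that lie in $N$. To reach all subsets of $\omega$, we choose $N$ so that every code in $N$ is followed by a Mathias real in $N$.

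\begin{theorem}\label{thm:main}
Let $W$ be an inner model of $\zf$ that contains all reals, and suppose that every set of reals in $W$ is tame. Let $p$ be generic over $W$ for $([\omega]^\omega,\subseteq^*)$. Then $W[p]$ has the same reals as $W$, and in $W[p]$ the filter $p$ is a selective ultrafilter and
\begin{equation*}
\beta\omega=\{p^f\mid f\text{ is a code}\}=\mathscr G^p.
\end{equation*}
\end{theorem}

\begin{proof}
All forcing statements refer to $W$. Let $\dot x$ be a name for a subset of $\omega$, and let $A_0$ be a condition. The relation ``$A$ decides $k\in\dot x$'' is local over some $M$ containing $A_0$, and we may assume that $M\vDash\ch$. Take a Mathias real $a$ over $M$, relative to a selective ultrafilter containing $A_0$. By Lemma~\ref{lem:mathias}(1), the condition $a\subseteq^*A_0$ decides $k\in\dot x$ for every $k$. Thus no reals are added. By genericity and Ramsey's theorem, $p$ is a selective ultrafilter. By genericity and parts (1) and (4) of Lemma~\ref{lem:codes}, for each code $f$ the sets $f[A]$ with $A\in p$ form a base for $p^f$, and $p^f\in\mathscr G^p$.

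Now let $\dot v$ be forced to be an ultrafilter on $\omega$, and let $A_0$ be a condition. It suffices to find a code $f$ and an $A\subseteq A_0$ that forces $\dot v=\dot p^f$. Let $R(A,X)$ mean that $A\Vdash X\in\dot v$. Choose $M$ containing $A_0$ such that $R$ is local over $M$. Passing to a small extension, we may assume that $M\vDash\ch$.

Let $\lambda=\omega_1^M$. In $M$, form a finite support iteration of length $\lambda$, with intermediate models $M_\alpha$. At stage $\alpha$ it adds an $\mathbb M_{u_\alpha}$-generic real $a_\alpha$, where $u_\alpha$ is a selective ultrafilter of $M_\alpha$ that contains $A_0$ and all $a_\beta$ with $\beta<\alpha$. Such an ultrafilter exists because $M_\alpha\vDash\ch$ and the earlier reals form a countable $\subseteq^*$-decreasing sequence. This iteration is small, and it is c.c.c.\ in $M$. Let $N$ be a small extension obtained from it. Every real of $N$ belongs to some $M_\alpha$ with $\alpha<\lambda$. Hence $u=\bigcup_{\alpha<\lambda}u_\alpha$ is a selective ultrafilter of $N$, and it contains every $a_\alpha$.

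Define $v\in N$ from $R$ and $u$ as in Proposition~\ref{prop:five}. It is a proper filter by (R1) and (R2). If $X\in M_\alpha$, then Lemma~\ref{lem:mathias}(1) shows that a cofinite subset of $a_\alpha$ belongs to $\mathcal E_X$. So $v$ is an ultrafilter of $N$. By Proposition~\ref{prop:five} and Lemma~\ref{lem:codes}(2), there is a code $f\in N$ such that $N\vDash v=u^f$.

Take $\alpha<\lambda$ with $f\in M_\alpha$. The set
\begin{equation*}
\mathcal E=\{A\in[\omega]^\omega\mid R(A,\omega\setminus f[A])\}
\end{equation*}
is local over $M_\alpha$. So there is a cofinite subset $A$ of $a_\alpha$, which we may take inside $A_0$, such that $[A]^\omega$ is included in $\mathcal E$ or disjoint from it. Since $A\in u$, we have $f[A]\in u^f=v$, and therefore $A\notin\mathcal E$. It follows that $[A]^\omega\cap\mathcal E=\varnothing$.

Finally, let $p$ be generic with $A\in p$, and let $A'\in p$. If $f[A']$ did not belong to the value of $\dot v$, this would be forced by some $A''\in p$ with $A''\subseteq A\cap A'$. As $f[A'']\subseteq f[A']$, we would have $A''\in\mathcal E$, which is impossible. So the value of $\dot v$ includes a base for $p^f$, and it equals $p^f$.
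\end{proof}

\begin{corollary}[Blass's conjecture]\label{cor:blass}
Let $\lr$ be the Solovay model of a $\coll(\omega,{<}\kappa)$-extension $\mathbf V[G]$, where $\kappa$ is inaccessible. If $p$ is generic over $\lr$ for $([\omega]^\omega,\subseteq^*)$, then the ultrafilters on $\omega$ in $\lr[p]$ are exactly the elements of $\mathscr G^p$. If $\kappa$ is Mahlo, this holds for every selective ultrafilter $p$ of $\mathbf V[G]$.
\end{corollary}

\begin{proof}
The first statement follows from Proposition~\ref{prop:tame}(1) and Theorem~\ref{thm:main}. For the second, we use Mathias's theorem that every selective ultrafilter of $\mathbf V[G]$ is generic over $\lr$ when $\kappa$ is Mahlo (\cite{mathias}; see also~\cite{blass}).
\end{proof}

In particular, the consequences of the conjecture noted in~\cite[Section 3.4]{fns} hold outright in these models: $\beta\omega$ is a cancellative semigroup, and the Rudin--Keisler order is linear.

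\subsection{Selective ultrafilters that are not generic}

Eisworth~\cite{eisworth} showed that the Mahlo cardinal in Mathias's theorem is necessary. A coding argument in the same spirit shows that, over $\mathbf L$, it is also necessary for the last sentence of Corollary~\ref{cor:blass}.

\begin{theorem}\label{thm:nonmahlo}
Let $\kappa$ be inaccessible but not Mahlo in $\mathbf L$, and let $G\subseteq\coll(\omega,{<}\kappa)$ be $\mathbf L$-generic. In $\mathbf L[G]$ there is a selective ultrafilter $p$ such that $\lr[p]\vDash\zfc$. In particular, $\lr[p]$ has ultrafilters on $\omega$ outside $\mathscr G^p$.
\end{theorem}

\begin{proof}
Work in $\mathbf L[G]$, where $\kappa=\omega_1=2^{\aleph_0}$. Fix in $\mathbf L$ a continuous increasing sequence $\langle\gamma_\alpha\mid\alpha<\kappa\rangle$ of $\mathbf L$-singular limit ordinals below $\kappa$, and an independent family $\langle I_k\mid k<\omega\rangle$ of subsets of $\omega$. List all colourings $[\omega]^2\longrightarrow2$ as $c_\alpha$ ($\alpha<\kappa$). Let $r_\alpha\subseteq\omega$ code, in a fixed recursive way, the colouring $c_\alpha$ and a well-ordering of $\omega$ of type $\gamma_\alpha$. Put $N_\alpha=\mathbf L[\{(\beta,k)\mid\beta<\alpha,\ k\in r_\beta\}]$, with its canonical well-ordering. For a limit $\alpha$ we have $\cf^{\mathbf L}(\alpha)=\cf^{\mathbf L}(\gamma_\alpha)<\gamma_\beta$ for some $\beta<\alpha$. So $\alpha$ has countable cofinality in $N_\alpha$.

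We define a $\subseteq^*$-decreasing sequence of infinite sets $a_\alpha$, by a recursion whose first $\alpha$ steps can be carried out in $N_\alpha$. By the remark on cofinalities, $N_\alpha$ contains an infinite set that is almost included in all $a_\beta$ with $\beta<\alpha$. Let $e_\alpha$ be the increasing enumeration of the least such set. Let $a_\alpha$ be the least infinite subset of $e_\alpha[\omega]$ in $N_{\alpha+1}$ that is homogeneous for $c_\alpha$, almost included in $e_\alpha[I_k]$ for $k\in r_\alpha$, and almost disjoint from $e_\alpha[I_k]$ for $k\notin r_\alpha$. It exists by independence and Ramsey's theorem.

Together with the cofinite sets, the $a_\alpha$ generate a selective ultrafilter $p$. We have $r_\alpha=\{k\mid e_\alpha[I_k]\in p\}$, and $e_\alpha$ is determined by $\langle r_\beta\mid\beta<\alpha\rangle$ in an absolute way. So the sequence of the $r_\alpha$ can be defined by recursion in $\mathbf L[p]$. Hence $\mathbf L[p]$ contains every real, and $\lr[p]=\mathbf L[p]\vDash\zfc$. In this model there are $2^{\mathfrak c}$ ultrafilters on $\omega$, while $|\mathscr G^p|=\mathfrak c$ by Lemma~\ref{lem:codes}(2).
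\end{proof}

\section{Nonprincipal ultrafilters without idempotents}

We now combine the classification with the following $\zfc$ result~\cite[Theorem 3.19]{fns}: {\em if $u$ is a selective ultrafilter, then no nonprincipal $v\in\mathscr G^u$ satisfies $v+v=v$.} Since our models need not satisfy even countable choice, we transfer it to them by a density argument.

\begin{theorem}\label{thm:noidempotents}
Under the hypotheses of Theorem~\ref{thm:main}, there are no idempotent ultrafilters on $\omega$ in $W[p]$.
\end{theorem}

\begin{proof}
Every ultrafilter on $\omega$ in $W[p]$ has the form $p^f$ for a code $f:B\longrightarrow\omega$. Define a code $g$ by $g(s\cup t)=f(s)+f(t)$, for $s,t\in B$ with $t$ lying above $s$. Let $u$ be any nonprincipal ultrafilter. For $s\in B$ we have $u^g_s=f(s)+u^f$. Adding $u^f$ on the right commutes with $u$-limits, so induction on $T_B$ gives $u^g=u^f+u^f$.

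We claim that the set of all $A$ such that $f[A]$ is a singleton or $f[A]\cap g[A]=\varnothing$ is dense. Given an infinite $A_0$, work in $\mathbf L[f,A_0]$ and choose a selective ultrafilter $u$ containing $A_0$. By the result just quoted, either $u^f$ is principal or $u^f\neq u^g$. In both cases Lemma~\ref{lem:codes}(3) provides a subset of $A_0$ as required.

By genericity, $p$ contains such a set $A$. Since $f[A]\in p^f$ and $g[A]\in p^f+p^f$, either $p^f$ is principal or $p^f+p^f\neq p^f$.
\end{proof}

\begin{corollary}\label{cor:final}
If $\zf$ is consistent, then so is $\zf$ together with the statement that there is a selective ultrafilter on $\omega$ but no idempotent ultrafilter on $\omega$. If an inaccessible cardinal is consistent with $\zfc$, then the same statement is consistent with $\zf+\dc$.
\end{corollary}

\begin{proof}
For the first assertion, apply Theorems~\ref{thm:main} and~\ref{thm:noidempotents} inside the model $W=\mathbf L(\mathbb R^*)$ of Proposition~\ref{prop:tame}(2), whose construction uses no large cardinals. For the second, let $W$ be a Solovay model. It satisfies $\dc$, which is preserved by $\sigma$-closed forcing.
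\end{proof}

The first of these two models does not satisfy $\dc$, because its $\omega_1$ is singular. Our proof forces with Grigorieff posets for arbitrary ideals, and it uses the strong limit property of $\omega_1$ in inner models to find their generics. So it does not decide the following.

\begin{question}
Does the consistency of $\zf$ imply the consistency of $\zf+\dc$ together with the statement that there is a nonprincipal ultrafilter on $\omega$, but no idempotent one?
\end{question}

\end{document}
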